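\documentclass[10pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}
\title{A short proof of the gap theorem for sums of $s$ pseudo $s$-th powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $b_1<b_2<\cdots$ be the sums of $s$ terms of a sequence of pseudo $s$-th powers, where $s\ge 2$. Cilleruelo and Deshouillers proved that $\limsup\,(b_{n+1}-b_n)/\log b_n$ is almost surely equal to $s^ss!/\Gamma^s(1/s)$. We give a short proof from first principles.
\end{abstract}
\subjclass[2020]{11B13, 11B83, 60C05}
\keywords{Pseudo $s$-th powers, gaps in sumsets, random sequences}
\maketitle

\section{Introduction}

Fix an integer $s\ge 2$. The \emph{pseudo $s$-th powers} of Erd\H os and R\'enyi \cite{ER60} form a random set $A$ which contains each positive integer $x$, independently, with probability $p_x=\frac1s x^{-1+1/s}$. By work of Goguel \cite{G75} and Landreau \cite{L95}, the number of representations of a large integer as a sum of $s$ elements of $A$ is asymptotically Poisson with mean
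$$\lambda_s=\frac{\Gamma^s(1/s)}{s^s\,s!},$$
and the sumset $sA=\{a_1+\cdots+a_s:\ a_i\in A\}$, in which summands may be repeated, has density $1-e^{-\lambda_s}$ almost surely. Cilleruelo and Deshouillers \cite{CD} found the size of its largest gaps. Our purpose is to give a simpler proof of their result.

\begin{theorem}[Cilleruelo and Deshouillers]\label{main}
Let $s\ge2$ and write $sA=\{b_1<b_2<\cdots\}$. With probability $1$,
$$\limsup_{n\to\infty}\frac{b_{n+1}-b_n}{\log b_n}=\frac1{\lambda_s}=\frac{s^s\,s!}{\Gamma^s(1/s)}.$$
\end{theorem}

The proof in \cite{CD} combines seven lemmas with Janson's inequality, the Erd\H os--R\'enyi extension of the Borel--Cantelli lemma, and an asymptotic formula from \cite{L95}. Its main labour is a case-by-case estimate for pairs of overlapping representations, and a correlation sum split into three ranges. The later paper of Cilleruelo, Deshouillers, Lambert and Plagne \cite{CDLP} estimates overlaps by the same method.

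We also count empty intervals by their first and second moments. The saving comes from ruling out the representations one at a time in a suitable order: \emph{by decreasing least summand, leaving those with a repeated summand to the end}. Repeated summands then never enter the overlap estimate, and that estimate becomes a harmonic sum, with no cases. The outcome is one formula (Lemma \ref{avoid}) for the probability that $sA$ misses a given finite set, and it supplies both moments. It says that on small sets $sA$ behaves as if it omitted each integer independently with probability about $e^{-\lambda_s}$, as in the heuristic offered in \cite{CD}. We assume only Euler's beta integral, Chebyshev's inequality and the first Borel--Cantelli lemma.

Several ingredients are borrowed. Lemma \ref{step} is the conditioning step in the proof of Janson's inequality by Boppana and Spencer \cite{BS89} (see also \cite{RW}). We prove it without Harris's inequality, by adjoining a set to $A$, a standard coupling in Poisson approximation \cite{BHJ}. The estimates of Lemma \ref{tech} appear in \cite{L95,CD} and are reproved here. Chebyshev's inequality is applied on a dyadic range as in \cite[Section 5]{CDLP}, which concerns additive complements of sums of distinct elements.

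\section{Notation and general lemmas}

\subsection{Notation}
Implied constants depend only on $s$, and in Section \ref{end} also on $\alpha$.
\begin{itemize}
\item[i)] For a finite set $\omega$ of positive integers, $p(\omega)=\prod_{x\in\omega}p_x=P(\omega\subset A)$.
\item[ii)] Consider the sets $\{x_1,\dots,x_s\}$ arising from solutions of $x_1+\cdots+x_s=n$ in positive integers. Those with $s$ elements form the family $\Omega_n$, and those with fewer form the family $\Omega_n'$. Thus $n\in sA$ exactly when $A$ contains a member of $\Omega_n\cup\Omega'_n$. We put
$$\mu_n=\sum_{\omega\in\Omega_n}p(\omega),\qquad
\nu_n=\sum_{\omega\in\Omega'_n}p(\omega),\qquad
f_k(n)=\sum_{\substack{x_1,\dots,x_k\ge1\\ x_1+\cdots+x_k=n}}p_{x_1}\cdots p_{x_k}.$$
\item[iii)] For a set $S$ of integers, $F_S$ is the event $\{sA\cap S=\emptyset\}$.
\end{itemize}

\subsection{A probabilistic lemma}

\begin{lemma}\label{step}
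Let $\omega_1,\dots,\omega_r$ be nonempty finite sets of positive integers. Let $G_j$ be the event that $A$ contains no $\omega_i$ with $i<j$, and let $q_j=P(\omega_j\subset A\mid G_j)$. Then
$$p(\omega_j)(1-\delta_j)\le q_j\le p(\omega_j),\qquad\text{where}\quad
\delta_j=\sum_{\substack{i<j\\ \omega_i\cap\omega_j\ne\emptyset}}p(\omega_i\setminus\omega_j).$$
\end{lemma}

\begin{proof}
Note that $P(G_j)>0$, since every $p_x\le1/2$. For a finite set $\tau$, let $G_j(\tau)$ be the event that $A\cup\tau$ contains no $\omega_i$ with $i<j$. This event implies $G_j$, is equivalent to $G_j$ when $\tau\subset A$, and depends only on $A\setminus\tau$. Hence
\begin{equation}\label{adjoin}
P(\tau\subset A\mid G_j)=p(\tau)\,P(G_j(\tau)\mid G_j)\le p(\tau).
\end{equation}
If $G_j$ holds and $G_j(\omega_j)$ fails, then some $\omega_i$ with $i<j$ meets $\omega_j$ and satisfies $\omega_i\setminus\omega_j\subset A$. Summing \eqref{adjoin} over these sets $\tau=\omega_i\setminus\omega_j$ gives $P(G_j(\omega_j)\mid G_j)\ge1-\delta_j$. Now take $\tau=\omega_j$ in \eqref{adjoin}.
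\end{proof}

\subsection{A technical lemma}

\begin{lemma}\label{tech}
The following estimates hold.
\begin{itemize}
\item[i)] $f_k(n)\ll n^{-1/s}$ for $1\le k<s$ and $n\ge1$.
\item[ii)] $\nu_n\ll n^{-1/s}$ for $n\ge1$.
\item[iii)] $\mu_n\to\lambda_s$ as $n\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
i) It suffices to show, by induction on $k\le s$, that
\begin{equation}\label{beta}
f_k(n)\sim c_k\,n^{k/s-1},\qquad c_k=\frac{\Gamma^k(1/s)}{s^k\,\Gamma(k/s)}.
\end{equation}
For $k=1$ this is the definition of $p_n$. In $f_{k+1}(n)=\sum_{0<x<n}f_k(x)p_{n-x}$, the terms with $\min(x,n-x)<\varepsilon n$ contribute $O(\varepsilon^{1/s}n^{(k+1)/s-1})$, and the others are asymptotic to a Riemann sum. Letting $n\to\infty$ and then $\varepsilon\to0$, we find
$$\frac{f_{k+1}(n)}{n^{(k+1)/s-1}}\longrightarrow\frac{c_k}{s}\int_0^1t^{k/s-1}(1-t)^{1/s-1}\,dt=c_{k+1}.$$

ii) A set $\{x_1<\cdots<x_k\}\in\Omega'_n$ has $k<s$ and satisfies $a_1x_1+\cdots+a_kx_k=n$ for some integers $1\le a_i\le s$. Since $p_{x_i}\le s\,p_{a_ix_i}$, each of the $O(1)$ choices of $(a_1,\dots,a_k)$ contributes at most $s^kf_k(n)\ll n^{-1/s}$ to $\nu_n$.

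iii) The tuples with distinct entries contribute $s!\,\mu_n$ to $f_s(n)$, and the others contribute at most $s^s\nu_n=o(1)$. By \eqref{beta}, $f_s(n)\to c_s=s!\,\lambda_s$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{A combinatorial lemma}

\begin{lemma}\label{avoid}
If $N\ge2$ and $S$ is a finite set of integers, all at least $N$, then
$$\log P(F_S)=-\sum_{n\in S}\mu_n+O\big(|S|^2N^{-1/s}\log N\big).$$
\end{lemma}

\begin{proof}
List the members of the disjoint union $\bigcup_{n\in S}\Omega_n$ as $\omega_1,\dots,\omega_m$ so that
\begin{equation}\label{order}
\min\omega_1\ge\min\omega_2\ge\cdots\ge\min\omega_m,
\end{equation}
and then list the members of $\bigcup_{n\in S}\Omega'_n$ as $\omega_{m+1},\dots,\omega_r$. In the notation of Lemma \ref{step}, we have $P(F_S)=\prod_{j\le r}(1-q_j)$ and $0\le q_j\le p(\omega_j)\le1/2$.

Each $\omega_j$ has an element at least $N/s$, so $q_j\ll N^{-1+1/s}\le N^{-1/s}$. By Lemma \ref{tech}, $\sum_{j\le r}q_j\ll|S|$ and $\sum_{j>m}q_j\ll|S|N^{-1/s}$. As $\log(1-q)=-q+O(q^2)$, it follows that
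$$\log P(F_S)=-\sum_{j\le m}q_j+O\big(|S|N^{-1/s}\big).$$
Moreover, Lemma \ref{step} gives
$$0\le\sum_{n\in S}\mu_n-\sum_{j\le m}q_j\le\sum_{j\le m}p(\omega_j)\delta_j,$$
so it remains to bound the last sum.

Fix $j\le m$. Group the sets $\omega_i$ occurring in $\delta_j$ according to their sum, which lies in $S$, and their intersection with $\omega_j$. There are at most $2^s|S|$ groups. Within a group, the sets $\omega_i\setminus\omega_j$ are distinct, have the same size $k$ with $1\le k<s$, and have the same sum $z$. By \eqref{order}, $z\ge\min\omega_j$. So the group contributes at most $f_k(z)\ll(\min\omega_j)^{-1/s}$, and
$$\delta_j\ll|S|(\min\omega_j)^{-1/s}.$$
The least element $x$ of a member of $\Omega_n$ is at most $n/2$, and its other $s-1$ elements add up to $n-x$. Using Lemma \ref{tech} i) again, we conclude that
\begin{align*}
\sum_{j\le m}p(\omega_j)\delta_j
&\ll|S|\sum_{n\in S}\ \sum_{x\le n/2}x^{-1/s}\,p_x\,f_{s-1}(n-x)\\
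&\ll|S|\sum_{n\in S}n^{-1/s}\sum_{x\le n/2}\frac1x
\ \ll\ |S|^2N^{-1/s}\log N.\qedhere
\end{align*}
\end{proof}

\subsection{End of the proof}\label{end}
Fix $\alpha>0$. For an integer $N\ge2$ put $L=\lceil\alpha\log N\rceil$. By Lemma \ref{avoid} and Lemma \ref{tech} iii), as $N\to\infty$,
\begin{equation}\label{one}
P(F_I)=N^{-\alpha\lambda_s+o(1)}
\end{equation}
uniformly over all blocks $I$ of $L$ consecutive integers larger than $N$.

\medskip
Suppose first that $\alpha>1/\lambda_s$, and take $I=\{N+1,\dots,N+L\}$. The probabilities \eqref{one} have a finite sum over $N$, so by the Borel--Cantelli lemma $sA$ almost surely meets this block for every large $N$. In particular $sA$ is infinite, and the choice $N=b_n$ gives
\begin{equation}\label{upper}
b_{n+1}-b_n\le\lceil\alpha\log b_n\rceil\qquad\text{for all large }n.
\end{equation}
Hence the upper limit in Theorem \ref{main} is at most $\alpha$.

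\medskip
Suppose now that $\alpha<1/\lambda_s$. Choose $\lfloor N/L\rfloor$ disjoint blocks of $L$ consecutive integers in $(N,2N]$, and let $X$ be the number of them that miss $sA$. By \eqref{one}, $\mathbb EX=N^{1-\alpha\lambda_s+o(1)}$. The main term in Lemma \ref{avoid} is additive in $S$. Applying that lemma to two different blocks $I$, $J$ and to their union, we therefore get
$$P(F_I\cap F_J)=P(F_{I\cup J})=P(F_I)P(F_J)\big(1+O(N^{-1/s}\log^3N)\big).$$
Chebyshev's inequality now yields
$$P(X=0)\le\frac{\operatorname{Var}X}{(\mathbb EX)^2}\le\frac1{\mathbb EX}+O\big(N^{-1/s}\log^3N\big).$$
This bound is summable as $N$ runs over the powers of $2$. So, almost surely, for every large power $N$ of $2$ one of the blocks misses $sA$. The consecutive elements of $sA$ enclosing that block satisfy
\begin{equation}\label{lower}
b_n<2N,\qquad b_{n+1}>N,\qquad b_{n+1}-b_n>\alpha\log N.
\end{equation}
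Hence the upper limit in Theorem \ref{main} is at least $\alpha$.

Letting $\alpha$ tend to $1/\lambda_s$ from both sides through rational values completes the proof. \qed

\begin{remark}
Every interval $(x/4,x/2]$ with $x$ large contains a power of $2$. Thus \eqref{upper} and \eqref{lower} also give the stronger statement that, almost surely,
$$\max_{b_n\le x}\,(b_{n+1}-b_n)\sim\frac{\log x}{\lambda_s}\qquad(x\to\infty).$$
\end{remark}

\end{document}
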